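\documentclass[letterpaper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\ep}{\mbox{$\quad\blacksquare$}}
\newcommand{\proof}[1]{\noindent\textbf{Proof#1: }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Dirichlet domains and co-compact cubulations\\ of CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a group $G$ act geometrically on a CAT(0) space $X$, preserving a uniform halfspace system $\HH$. Guralnik proved that $G$ acts co-compactly on the dual cubing $C(\HH)$ provided every non-principal class of the Roller boundary comes from a point of $\bd X$. We give a short, self-contained proof: the Dirichlet domain of $G$ in the space of ultrafilters is compact and discrete, hence finite. The local finiteness of $C(\HH)$, which the original proof takes from a separate paper, is proved along the way.

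The argument works under a weaker hypothesis, and we show that this weaker hypothesis is also necessary for co-compactness.
\end{abstract}

\section{Introduction}
The construction of Sageev \cite{Sa} and Roller \cite{Rol} turns a $G$-invariant system $\HH$ of halfspaces in a space $X$ into an action of $G$ on a cubing $C(\HH)$. Co-compactness may be lost in the process. Three periodic families of parallel lines in the plane, for instance, yield an action of $\mathbb{Z}^2$ on the standard cubing of $\mathbb{E}^3$. For Coxeter groups, cubulated by Niblo and Reeves \cite{NR}, the question of when this happens was studied by Williams \cite{Wil} and settled by Caprace \cite{Cap}.

For general CAT(0) groups, Guralnik \cite{Gu2} introduced a map $\rho$ from $\bd X$ to the set $\Re\HH$ of almost-equality classes of ultrafilters. His main result (\cite{Gu2}, theorem 6.1) is that the action on the dual of a uniform system is co-compact whenever the image of $\rho$ contains all non-principal classes. His proof, the only one we know of, has three layers. The first is the local finiteness of $C(\HH)$, the main theorem of \cite{Gu1}. The second is a calculus of consistent ultrafilters and their shadows, also from \cite{Gu1}. The third is an analysis of limits of geodesic rays in $C(\HH)$, which rests on the structure of the closures of almost-equality classes.

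\medskip
In this note we prove the criterion (theorem \ref{thm:main}) from the definitions. We form the Dirichlet domain $D$ of $G$ in the compact space of \emph{all} ultrafilters, where it is closed and meets every orbit of vertices. Two observations remain. First, vertices are isolated points of that space (proposition \ref{prop:isolated}). Second, an ultrafilter pointing towards some $\xi\in\bd X$ lies outside $D$, because moving the basepoint towards $\xi$ crosses many walls in the direction the ultrafilter prefers and only boundedly many in the other (lemma \ref{lemma:count}). Under Guralnik's hypothesis $D$ is therefore compact and discrete. No shadows, medians or geodesics in $C(\HH)$ are needed, and no result of \cite{Gu1,Gu2} is used. The proof also isolates a condition that is equivalent to co-compactness.

\medskip
Several of the ideas have earlier sources. Local finiteness is Guralnik's theorem, and the observation that uniformness places walls between a point and a distant wall is his as well \cite{Gu1}. The link between such intermediate walls and local finiteness goes back to the use of the Brink--Howlett theorem \cite{BrH} in \cite{NR}, and was made into a general criterion by Hruska and Wise \cite{HW}. Our proof of proposition \ref{prop:isolated} merges these steps into one limiting argument. Translating vertices so that a fixed base vertex is nearest to them, and then passing to a limit, is the strategy of \cite{Wil} and \cite{Gu2}. That horospherical limit points avoid Dirichlet domains is classical for Fuchsian groups (see \cite{NW}), and Bieri and Geoghegan (\cite{BG}, theorem 12.2) deduce co-compactness of an action on a CAT(0) space from all boundary points being horospherical. Finally, the view of ultrafilters as horofunctions is due to Bader and Guralnik (see \cite{FLM}, proposition 6.20). What we add is the wall count of lemma \ref{lemma:count}, which lets this principle replace the second and third layers above, and the resulting characterization.

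\section{Preliminaries: halfspace systems and their duals.}
We recall the definitions of \cite{Gu2}, omitting the trivial halfspaces $\varnothing$ and $X$, which play no role. As in that paper, $X$ is a proper CAT(0) space.

\subsection{Rays and halfspaces.}
We use the following standard facts (\cite{BH}, chapter II.8). Every unbounded sequence in $X$ has a subsequence converging to a point of $\bd X$, and sequences at bounded distance from each other have the same limits in $\bd X$. If $p_n\to p\in X$ and $x_n\to\xi\in\bd X$, then the segments $[p_n,x_n]$ converge pointwise to the ray $[p,\xi)$. Write $\bd Y$ for the set of limit points in $\bd X$ of a subset $Y$. It follows that, for $Y$ closed and convex and $p\in Y$,
\begin{equation}\label{eq:ray}
 \xi\in\bd Y\iff [p,\xi)\subseteq Y.
\end{equation}

\begin{defn}[halfspace system]
A \emph{halfspace} is a non-empty open convex set $h$ for which $h^\ast=X\minus\cl{h}$ is non-empty and convex. Its \emph{wall} is $W(h)=\cl{h}\cap\cl{h^\ast}$. Halfspaces $h,k$ are \emph{transverse} if each of $h,h^\ast$ meets each of $k,k^\ast$. A \emph{halfspace system} is a family $\HH$ of halfspaces on which $h\mapsto h^\ast$ is an involution, such that:
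\begin{itemize}
 \item[$\mathbf{(H1)}$] the family of walls is locally finite;
 \item[$\mathbf{(H2)}$] every pairwise transverse subfamily of $\HH$ is finite.
\end{itemize}
\end{defn}
For $h\in\HH$ we have $X\minus h=\cl{h^\ast}$, and $h,h^\ast$ are the two components of $X\minus W(h)$. By $\mathbf{(H1)}$ and properness, \emph{a bounded set meets $W(h)$ for only finitely many $h\in\HH$}. Each wall is the frontier of an open set, hence closed and nowhere dense. We may therefore fix a basepoint $o\in X$ lying on no wall.

\subsection{Ultrafilters and the dual cubing.}
An \emph{ultrafilter} is a set $\alpha\subseteq\HH$ which contains exactly one member of each pair $\{h,h^\ast\}$, and whose members meet pairwise. It is upward closed: if $h\in\alpha$ and $h\subseteq k\in\HH$, then $k\in\alpha$. The ultrafilters form a closed, hence compact, subspace $\HH^\circ$ of $2^{\HH}$ in the Tychonoff topology. The distance $\Delta(\alpha,\beta)=|\alpha\minus\beta|$ counts the pairs $\{h,h^\ast\}$ on which $\alpha$ and $\beta$ disagree. When it is finite, $\alpha$ and $\beta$ are \emph{almost equal}. The set of almost-equality classes is the \emph{Roller boundary} $\Re\HH$.

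An ultrafilter is \emph{principal} if it contains no infinite strictly descending chain. Let $\Pi$ be the set of principal ultrafilters, and let
\[
 \sigma=\{h\in\HH\mid o\in h\}\in\HH^\circ.
\]
The next lemma is standard; we include its proof for completeness.

\begin{lemma}\label{lemma:principal}
$\Pi$ is the almost-equality class of $\sigma$.
\end{lemma}
\proof{} Fix $h\in\HH$ and $y\in h^\ast$. If $o\in k\subseteq h$, then $W(k)$ meets $[o,y]$. So only finitely many members of $\sigma$ lie inside any given $h$. Hence $\sigma$ is principal, and so is every ultrafilter almost equal to it.

Suppose $\alpha\minus\sigma$ is infinite. For $h,k\in\alpha\minus\sigma$ we have $h\cap k\neq\varnothing$ and $o\in h^\ast\cap k^\ast$, so $h,k$ are comparable or transverse. By Ramsey's theorem and $\mathbf{(H2)}$, $\alpha\minus\sigma$ contains an infinite totally ordered set. Each member $h$ of this set has only finitely many members $k$ above it, since $o\in k^\ast\subseteq h^\ast$. Thus the set is an infinite descending chain, and $\alpha\notin\Pi$.\ep

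\medskip
The \emph{dual cubing} $C(\HH)$ has vertex set $\Pi$, an edge for every two vertices at distance $1$, and a cube filling every copy of the $1$-skeleton of a cube \cite{Sa,Rol}. The neighbours of $\pi\in\Pi$ arise by replacing one element $h$ of $\min(\pi)$, the set of inclusion-minimal members of $\pi$, with $h^\ast$. A cube at $\pi$ is determined by its edges at $\pi$. So if $\min(\pi)$ is finite, then $\pi$ lies in only finitely many cubes.

\subsection{Uniformness and the boundary decomposition map.}
For $\xi\in\bd X$ put
\[
 T(\xi)=\{h\in\HH\mid \xi\notin\bd\cl{h^\ast}\}.
\]
In \cite{Gu2} the defining condition is $\xi\in\bd\cl{h}\minus\bd W(h)$. The two agree: $\bd X=\bd\cl{h}\cup\bd\cl{h^\ast}$, while (\ref{eq:ray}), applied to a point of $W(h)$, gives $\bd W(h)=\bd\cl{h}\cap\bd\cl{h^\ast}$. From $X\minus h=\cl{h^\ast}$ and (\ref{eq:ray}) we read off:
\begin{itemize}
 \item[$\mathbf{(T1)}$] If $h\in T(\xi)$ and $x_n\to\xi$, then $x_n\in h$ for all large $n$.
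 \item[$\mathbf{(T2)}$] If a ray to $\xi$ starts outside $h$ and meets $h$, then $h\in T(\xi)$.
\end{itemize}

\begin{defn}[uniformness]
$\HH$ is \emph{uniform} if, for each $\xi\in\bd X$, the set $T(\xi)$ is non-empty, and for each $h\in T(\xi)$ and each neighbourhood $U$ of $\xi$ in $X\cup\bd X$, some $k\in T(\xi)$ satisfies $k\subsetneq h$ and $k^\ast\cap U\neq\varnothing$.
\end{defn}
We need only the following consequence:
\begin{itemize}
 \item[$\mathbf{(U)}$] For every $\xi\in\bd X$, the set $T(\xi)$ is non-empty and has no minimal member.
\end{itemize}

The \emph{boundary decomposition map} $\rho:\bd X\to\Re\HH$ is defined as follows. Consider the classes represented by an ultrafilter $\beta$ with $\xi\in\bd\cl{h}$ for all $h\in\beta$. Then $\rho(\xi)$ is the least of these classes, for an order on $\Re\HH$ that will not matter here. Such a $\beta$ cannot contain $h^\ast$ when $h\in T(\xi)$, so it contains $T(\xi)$. Hence
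\begin{equation}\label{eq:rho}
 \alpha\in\rho(\xi)\ \Longrightarrow\ T(\xi)\minus\alpha\text{ is finite},
\end{equation}
and this is all we use about $\rho$.

\section{Co-compact actions.}
\begin{thm}\label{thm:main}
Let $G$ act geometrically on a CAT(0) space $X$, preserving a uniform halfspace system $\HH$. If the image of $\rho$ contains every non-principal class of $\Re\HH$, then $G$ acts co-compactly on $C(\HH)$.

More precisely, $G$ acts co-compactly on $C(\HH)$ if and only if
\begin{itemize}
 \item[$(\ast)$] for every $\alpha\in\HH^\circ\minus\Pi$ there is $\xi\in\bd X$ such that $T(\xi)\minus\alpha$ is finite.
\end{itemize}
\end{thm}
By (\ref{eq:rho}), the hypothesis on $\rho$ implies $(\ast)$. So the first assertion, which is Guralnik's theorem, follows from the second. Throughout this section, $B$ is a fixed closed ball about $o$ whose $G$-translates cover $X$.

\subsection{Vertices are isolated.}
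\begin{prop}[local finiteness]\label{prop:isolated}
For every $\pi\in\Pi$, the set $\min(\pi)$ is finite and $\pi$ is an isolated point of $\HH^\circ$.
\end{prop}
\proof{} Suppose $h_1,h_2,\ldots$ are distinct members of $\min(\pi)$. As $\pi\minus\sigma$ is finite, we may assume $o\in h_n$ for all $n$. Let $p_n$ be the point of $\cl{h_n^\ast}$ nearest to $o$. Then $p_n\in W(h_n)$, so $d(o,p_n)\to\infty$. Choose $g_n\in G$ with $g_np_n\in B$. The wall of each $g_nh_n$ meets $B$, so after passing to a subsequence we have
\[
 g_nh_n=h\ \text{ for all }n,\qquad g_np_n\to p\in W(h),\qquad g_no\to\xi\in\bd X.
\]
Since $g_np_n$ is the point of $\cl{h^\ast}$ nearest to $g_no$, the segment $[g_np_n,g_no]$ is at distance $1$ from $\cl{h^\ast}$ at time $1$. The same then holds for the limit ray $[p,\xi)$, so $h\in T(\xi)$ by $\mathbf{(T2)}$.

Let $N=|\sigma\minus\pi|$. By $\mathbf{(U)}$ there are distinct $k_0,\ldots,k_N\in T(\xi)$ properly contained in $h$. By $\mathbf{(T1)}$, for some $n$ they all contain $g_no$. The $N+1$ halfspaces $g_n^{-1}k_i$ then belong to $\sigma$. None belongs to $\pi$, because each is properly contained in $h_n\in\min(\pi)$. This contradicts the choice of $N$.

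Thus $\min(\pi)$ is finite, and $\{\alpha\in\HH^\circ\mid\min(\pi)\subseteq\alpha\}$ is open. As $\pi$ is principal, each of its members contains a member of $\min(\pi)$. Ultrafilters are upward closed, so this open set is $\{\pi\}$.\ep

\subsection{The Dirichlet domain.}
For $g\in G$ consider the set
\[
 S_g=g\sigma\minus\sigma=\{h\in\HH\mid go\in h,\ o\in h^\ast\}.
\]
The walls of its members meet $[o,go]$, so it is finite.

\begin{defn}[Dirichlet domain]
For $\alpha\in\HH^\circ$ and $g\in G$ let
\[
 b_\alpha(g)=|S_g\minus\alpha|-|S_g\cap\alpha|,
\]
and let $D=\{\alpha\in\HH^\circ\mid b_\alpha(g)\geq0\text{ for all }g\in G\}$.
\end{defn}

\begin{lemma}\label{lemma:domain}
$D$ is compact and meets every $G$-orbit in $\Pi$.
\end{lemma}
\proof{} Each function $\alpha\mapsto b_\alpha(g)$ depends on finitely many coordinates of $2^{\HH}$, so $D$ is closed in $\HH^\circ$.

In a given orbit in $\Pi$, choose $\pi$ minimizing the non-negative integer $\Delta(\pi,\sigma)$. The ultrafilters $\sigma$ and $g\sigma$ disagree exactly on the pairs $\{h,h^\ast\}$ with $h\in S_g$, and on such a pair $\pi$ agrees with $g\sigma$ if and only if $h\in\pi$. Hence, for all $g$,
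\[
 b_\pi(g)=\Delta(\pi,g\sigma)-\Delta(\pi,\sigma)=\Delta(g^{-1}\pi,\sigma)-\Delta(\pi,\sigma)\geq0.\ep
\]

\begin{lemma}[wall count]\label{lemma:count}
If $\alpha\in\HH^\circ$ and $T(\xi)\minus\alpha$ is finite for some $\xi\in\bd X$, then $\alpha\notin D$.
\end{lemma}
\proof{} Let $c$ be the ray from $o$ to $\xi$, and choose $g_n\in G$ with $c(n)\in g_nB$. Then $g_no\to\xi$. Let $M$ be the number of $h\in\HH$ whose wall meets $B$; the number for $g_nB$ is the same.

Suppose $h\in S_{g_n}$ and $W(h)$ misses $g_nB$. This ball is connected and contains $g_no\in h$, so it lies in $h$. Thus $c(0)\notin h$ and $c(n)\in h$, and $\mathbf{(T2)}$ gives $h\in T(\xi)$. Therefore
\[
 |S_{g_n}\minus\alpha|\leq M+|T(\xi)\minus\alpha|\qquad\text{for all }n.
\]
On the other hand, $T(\xi)$ contains an infinite descending chain by $\mathbf{(U)}$. Since $\sigma$ is principal, $T(\xi)\minus\sigma$ is infinite. By $\mathbf{(T1)}$, each member of $T(\xi)\minus\sigma$ lies in $S_{g_n}$ for all large $n$. So $|S_{g_n}|\to\infty$, and
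\[
 b_\alpha(g_n)=2\,|S_{g_n}\minus\alpha|-|S_{g_n}|\longrightarrow-\infty.\ep
\]

\begin{example}
Let $X$ be the plane $x_1+x_2+x_3=0$, let $G$ be its group of integer translations, and let $o=0$. Let $\alpha$ consist of the halfplanes $\{x_i>m+\frac12\}$ with $m\in\mathbb{Z}$ and $i=1,2,3$, and let $\HH$ consist of these and their opposites. Then $\alpha$ is a non-principal ultrafilter, and $b_\alpha(g)=-(g_1+g_2+g_3)=0$ for every $g=(g_1,g_2,g_3)\in G$. So $\alpha\in D$, and $(\ast)$ fails. Here $\alpha$ records the direction $(1,1,1)$ in which $C(\HH)\cong\mathbb{E}^3$ escapes from the orbit of $\sigma$.
\end{example}

\subsection{Finishing the proof.}
\proof{ that $(\ast)$ implies co-compactness} By $(\ast)$ and lemma \ref{lemma:count}, $D\subseteq\Pi$. So $D$ is discrete by proposition \ref{prop:isolated} and compact by lemma \ref{lemma:domain}, hence finite. By proposition \ref{prop:isolated} again, only finitely many cubes have a vertex in $D$. Their union is compact, and by lemma \ref{lemma:domain} its translates cover $C(\HH)$.\ep

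\medskip
This completes the proof of Guralnik's criterion. It remains to prove the additional assertion that $(\ast)$ is necessary.

\medskip
\proof{ that co-compactness implies $(\ast)$} There are finitely many orbits of vertices, so there is $K$ such that every vertex lies within $\Delta$-distance $K$ of $G\sigma$. Let $\alpha\notin\Pi$. Let $F_n$ be the finite set of $h\in\HH$ whose wall meets the ball of radius $n$ about $o$, and put
\[
 \pi_n=(\alpha\cap F_n)\cup(\sigma\minus F_n).
\]
A member of $\sigma\minus F_n$ is an open set containing that ball, so it meets every member of $F_n$. Hence $\pi_n$ is an ultrafilter, and $\pi_n\in\Pi$ by lemma \ref{lemma:principal}. Choose $g_n\in G$ with $\Delta(g_n\sigma,\pi_n)\leq K$.

The sets $F_n$ exhaust $\HH$ and $\alpha\minus\sigma$ is infinite, so $\Delta(\pi_n,\sigma)\to\infty$. It follows that $|S_{g_n}|\to\infty$, so the sequence $g_no$ is unbounded. Pass to a subsequence with $g_no\to\xi\in\bd X$. By $\mathbf{(T1)}$, any finite subset of $T(\xi)\minus\alpha$ lies in $g_n\sigma\minus\pi_n$ for large $n$. Therefore $|T(\xi)\minus\alpha|\leq K$.\ep

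\begin{remark}
Guralnik also raises the question of whether co-compactness forces every non-principal class to lie in the image of $\rho$ itself. We do not settle that question: condition $(\ast)$ does not require the class of $\alpha$ to equal $\rho(\xi)$.
\end{remark}

\end{document}
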